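\documentclass[aps,prl,twocolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\In}{{\rm In}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}

\title{Exact laws for the mobility of ions inside and outside the diffusion channels of a model glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the mean square displacements of ions inside and outside the diffusion channels of a glass, modeled as an interacting lattice gas with high random barriers. We prove that the sites visited by the most ions form a percolation cluster. To exponential accuracy the ratio of the two displacements first grows as $t$ and then falls as $t^{-2}$. Its maximum is $(\tau_r/\tau_c)^{2/3}$, where $\tau_r$ is the residence time in the channels and $\tau_c$ the time scale of diffusion. At later times the displacement distributions of the two groups obey a relation without adjustable parameters, fixed by the residence probability and the fraction of ions in the channels.
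\end{abstract}

\pacs{61.43.Fs, 66.30.Hs, 05.60.Cd}
\maketitle

How alkali ions find their way through a silicate network is a long-standing question of glass physics. Greaves proposed that they travel along channels~\cite{Greaves}. In simulations of Na$_2$O-4SiO$_2$ (NS4), Jund, Kob and Jullien identified the channels as the regions crossed by the largest number of different ions~\cite{Jund}, and channels have since been related to a prepeak in neutron scattering~\cite{Meyer}. Sunyer, Jund and Jullien compared the ions inside (In) and outside (Out) these regions~\cite{Sunyer}. Both groups have the same potential energy distribution, yet the mean square displacement (MSD) is up to twice as large inside, the difference fading at long times. The residence time in the channels has an activation energy of 1.45~eV, against 1.3~eV for diffusion. Lammert and Heuer found similar channels in a simulated lattice gas and suggested that they arise like percolation paths~\cite{Lammert}, and recent simulations have measured the fractal geometry of ionic pathways~\cite{Iguain}. On the theoretical side, critical path analysis relates the activation energy of transport to a percolation threshold~\cite{AHL}, and many-ion models are treated by approximate mappings onto independent particles~\cite{Lohmann}. Closest to our subject are the mobile--immobile models, in which independent tracers are assumed to switch between two states at constant rates. There Doerries, Chechkin and Metzler found an MSD growing as $t^3$ for tracers immobile at both ends of the time interval~\cite{Doerries}. To our knowledge no microscopic theory says how large the In/Out contrast is, when it is largest, or how it is related to the residence probability.

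We answer these three questions for a model in which all the ions move and interact. The main results are Theorems~3 and~4. The obstacle is that ions block one another: in the narrow branches of a percolation cluster they move in single file, with broadly distributed waiting times~\cite{Dhar}. We first show how they can exchange places nevertheless. We then identify the channels, and examine in turn the energies, the residence probability and the displacements. All the results are analytical and concern the limit of barriers high compared with $k_BT=1/\beta$.

The ions occupy the sites of $\mathbb{Z}^D$, $D\ge2$, with occupation numbers $\eta_x\in\{0,1\}$. The bonds carry independent barriers $E_b\ge0$ with distribution function $F$. The frozen matrix consists of these barriers and of any further variables, such as site free energies, which may be correlated with them. We write $\omega$ for the matrix together with $\eta$. An ion hops across $b$ to an empty site at the rate
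\begin{equation}
c_b=e^{-\beta E_b}\,r_b(\omega),\qquad \Lambda^{-1}\le r_b\le\Lambda ,
\end{equation}
where $r_b$ is translation covariant and depends on $\eta$ only within a fixed distance of $b$. The rates obey detailed balance with respect to a translation invariant, ergodic state $\mu$. Given the matrix and all other occupations, a site is occupied with probability between $\Lambda^{-1}$ and $1-\Lambda^{-1}$. We keep $\mu$ and $r_b$ fixed as $\beta\to\infty$. This covers hard-core ions at any filling, as well as any site energies and finite-range interactions that are bounded in units of $k_BT$. Below, $c$ and $C$ are positive constants independent of $\beta$ and $t$, and $A\doteq B$ means $\ln(A/B)=o(\beta)$.

Let $\cC(E)$ be the infinite cluster of the bonds with $E_b\le E$, and $\theta(E)$ the fraction of ions on it. With $p_c$ the bond percolation threshold, we assume that $F(E)<p_c$ for $E<E_c$ and $F(E)>p_c$ for $E>E_c$. We set $\tau_c=e^{\beta E_c}$. A level $E>E_c$ is called \emph{regular} if $F$ is continuous at $E$, which excludes at most countably many levels. We use three facts about percolation with bond probability $p$. (P1)~For $p>p_c$ the infinite cluster is unique and its density is continuous in $p$, so that $\theta$ is continuous at regular levels~\cite{Grimmett}. (P2)~For $p\ne p_c$ the probability that a site lies in a finite cluster of diameter above $n$ decays exponentially in $n$~\cite{Grimmett}. (P3)~For $p>p_c$ the probability that two given sites at distance at most $n$ are connected, but not by a path of at most $Cn$ bonds, decays exponentially in $n$~\cite{Antal}.

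We follow a tagged ion, with displacement $X_t$, and denote by $\omega_t$ the configuration seen from it. This process is stationary and reversible under $\mu(\,\cdot\,|\eta_0=1)$, with average $\langle\cdot\rangle$, scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. The operators $U^k_tf(\omega)=\mathbb{E}_\omega[e^{ik\cdot X_t}f(\omega_t)]$ form a self-adjoint contraction semigroup with Dirichlet form~\cite{KV}
\begin{equation}
\cE_k(f)=\tfrac12\Big\langle\sum_b c_b\,\big|e^{ik\cdot e_b}f(\omega^b)-f(\omega)\big|^2\Big\rangle .
\end{equation}
The sum runs over the possible hops of all ions, $\omega^b$ is the configuration after the hop, and $e_b$ is the step of the tagged ion (zero if another ion moves). In a fixed matrix we also use functions $\psi(y,\eta)$ of the tagged position $y$. Their norm and Dirichlet form $\cE(\psi)$ are defined in the same way, with a sum over occupied $y$ and an average over $\eta$ given the matrix.

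How can two ions get past each other? Fix $E$ with $F(E)>p_c$ and call a bond open if $E_b\le E$. We say that the ions at $y$ and $z$ are \emph{$m$-linked}, $y\sim z$, if they can be interchanged, all others being restored, by hops over open bonds within a cube of side $m$. Comparisons based on such local moves are standard for tagged particles~\cite{Spohn}. A shortest interchange has a bounded number of hops, each of rate at least $e^{-\beta E}/\Lambda$. The intermediate configurations differ from $\eta$ only in the cube and so have comparable weights, and a given hop serves a bounded number of triples $(y,z,\eta)$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}
\int\! d\mu(\eta)\sum_{y\sim z}|\psi(y,\eta)-\psi(z,\eta)|^2\le C_m e^{\beta E}\,\cE(\psi).
\label{link1}
\end{equation}
Let $T_z\omega$ be the configuration seen from $z$. The same argument per unit volume, for $\psi(y)=e^{ik\cdot y}f(T_y\omega)$, gives
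\begin{equation}
\Big\langle\sum_{z\sim0}|e^{ik\cdot z}f(T_z\omega)-f(\omega)|^2\Big\rangle\le C_m e^{\beta E}\,\cE_k(f).
\label{link2}
\end{equation}

Links are provided by an argument familiar from pebble motion on graphs~\cite{KMS}: \emph{on an open tree of diameter at most $\Delta$ with at least $4D\Delta$ vacancies, any two ions can be interchanged.} Interchanges of consecutive ions along a path generate the others, and one ion can be slid up to the next and the slide undone afterwards. It is thus enough to treat ions on adjacent sites $y,z$ of the tree. Removing these sites leaves fewer than $4D$ branches, so one branch, attached say to $y$, holds at least $\Delta$ vacancies. It is too large to be a path hanging from $y$, and hence contains a site $v$ with two neighbors $v',v''$ farther from $y$. The path from $y$ to $v$, without $y$ but with $v'$ and $v''$ added, has at most $\Delta$ sites and can be emptied by hops within the branch. We park the ion from $y$ on $v'$ and the ion from $z$ on $v''$, take the first to $z$ and the second to $y$, and undo the emptying.

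Now divide the lattice into blocks of side $L$. For a block $B$ let $B^*$ be the set of its sites joined by open bonds to distance $L$. Call $B$ good if (i) $|B^*|\ge cL^D$, and any two starred sites of $B$ and its neighbors are joined by an open path of at most $CL$ bonds; (ii) $B^*$ holds at least one ion and at least $c'L^D$ vacancies. By (P1)--(P3) and the ergodic theorem, the probability of (i) tends to one as $L\to\infty$. Given a matrix satisfying (i), condition (ii) fails with probability at most $e^{-c''L^D}$, whatever the occupations in other blocks. A tree of shortest open paths of depth $CL$, rooted in $B^*$, has diameter at most $2CL$. For large $L$ it has enough vacancies, because $D\ge2$. Hence, if we select one ion in $B^*$ for each good block, the selected ions of adjacent blocks are $m$-linked with $m=O(L)$. Taking arbitrarily large blocks centered at the origin shows also that, almost surely, \emph{any two ions on $\cC(E)$ are $m$-linked for some $m$.}

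Condition (i) involves only barriers within distance $O(L)$. So any given $j$ blocks are all bad with probability at most $\epsilon^j$, where $\epsilon\to0$ as $L\to\infty$. Consider a planar rectangle of $2n\times n$ blocks and count its disjoint lengthwise crossings by good blocks, as in Ref.~\cite{Chayes}. If there are fewer than $n/2$, Menger's theorem gives a transverse path (diagonal steps allowed) of $j\ge n$ blocks, at least half of them bad. This has probability at most $2n\sum_{j\ge n}(16\sqrt\epsilon)^j$, and we fix $L$ so that it is below $e^{-n}$. Fewer than $n/4$ disjoint crossings can be longer than $8n$ blocks. Thus, \emph{with probability at least $1-e^{-n}$, the rectangle has $n/4$ disjoint crossings of at most $8n$ good blocks.} We call them short crossings.

We can now identify the channels. Let $N_x(t)$ be the number of different ions that visit $x$ during a time $t$, averaged over equilibrium runs in the given matrix. Let $W_x=\inf\{E:x\in\cC(E)\}$ be the highest barrier on the best route from $x$ to infinity.

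\emph{Theorem 1. For almost every matrix and every $w>0$,}
\begin{equation}
N_x(e^{\beta w})\doteq e^{\beta\max(w-W_x,\,0)} .
\label{visit}
\end{equation}

Take $x=0$ and $t=e^{\beta w}$. For $E<W_0$ the cluster $Q$ of the origin at level $E$ is finite. A visitor starts in $Q$ or enters it, so $N_0\le|Q|(1+2D\Lambda te^{-\beta E})$. Also $N_0\ge\Lambda^{-1}$. It remains to bound $N_0$ from below for $E>W_0$.

Take rectangles of $2^{j+1}\times2^j$ blocks with a common corner at the origin, alternately horizontal and vertical, so that lengthwise crossings of successive rectangles meet. Almost surely those with $j\ge j_0$ all have their short crossings. These lie on $\cC(E)$, so an ion at the origin is linked to all their selected ions at scale $j_0$, after enlarging $m$ if necessary. Choose fixed values of $j_0$ and $m$ for which this holds on a set $G$ of configurations with $\eta_0=1$ and $\mu(G)>0$. For $\eta\in G$ put $\Sigma=\sum_{y\sim z}|\psi(y)-\psi(z)|^2$ and $\Sigma'=\sum_y\eta_y|\psi(y)|^2$. At scale $n=2^j$ some short crossing carries at most a fraction $16/n$ of each sum. Along it $\psi$ varies by at most $C\sqrt\Sigma$, and somewhere on it $|\psi|^2\le8\Sigma'/n^2$. Chaining these crossings up to $j=J$ gives $|\psi(0)|^2\le C(J^2\Sigma+4^{-J}\Sigma')$. Let $\phi$ be the indicator of $\{y=0,\eta\in G\}$ and take $4^J\approx t$. By Eq.~(\ref{link1}),
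\[
|(\phi,\psi)|^2\le C(\ln t)^2e^{\beta E}\big[\cE(\psi)+\|\psi\|^2/t\big]
\]
for every $\psi$. This says that the generator $\mathcal L$ satisfies $(\phi,(t^{-1}-\mathcal L)^{-1}\phi)\le C(\ln t)^2e^{\beta E}$. Let $s_i$ be the time that ion $i$ spends at the origin while $\eta\in G$. The mean of $\sum_is_i$ is $t\mu(G)$. The mean of $\sum_is_i^2$ is at most $2t\int_0^t(\phi,e^{u\mathcal L}\phi)\,du\le Ct(\ln t)^2e^{\beta E}$. Cauchy--Schwarz then yields $N_0\ge c\,te^{-\beta E}/(\ln t)^2$, which completes the proof.

Ranking sites by their number of different visitors, as in Refs.~\cite{Jund,Lammert}, thus amounts to ranking them by $W_x$. For regular $h<w$, the sites with at least $e^{\beta(w-h)}$ visitors coincide with $\cC(h)$ up to a vanishing fraction. From now on ``In'' means on $\cC(h)$, for a fixed regular $h$ with $F(h)<1$. The fraction of ions inside is $q=\theta(h)$.

This set depends on the barriers alone. If they are independent of the site energies and occupations, then energies, coordination numbers and densities have exactly the same distributions In and Out. A density excess at equal energy, as seen in NS4, is obtained by giving the channel sites a larger volume, i.e., a larger statistical weight. Both cases belong to our model, so the laws below require neither an energy difference nor a density excess.

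Next we ask what an ion remembers of its starting point. Let $\ln t/\beta\to a$, with $a$ regular, and let $k\to0$ in any way as $\beta\to\infty$. For a bounded real function $g(\omega)$, let $\bar g$ be its average over the ions on $\cC(a)$. We claim that
\begin{multline}
\langle g(\omega_0)(1-\cos k\cdot X_t)g'(\omega_t)\rangle\\
=\bar g\,\bar g'\,\langle1-\cos k\cdot X_t\rangle+o(1),
\label{fact}
\end{multline}
and that, if $g$ vanishes off $\cC(a)$,
\begin{equation}
\langle g(\omega_0)g'(\omega_t)\rangle\to\theta(a)\,\bar g\,\bar g' .
\label{fact0}
\end{equation}

To see this, let $g_0$ have zero mean and vanish off $\cC(E)$, with $E_c<E<a$. Put $f_\beta=U^k_{2t}g_0$. The spectral theorem gives $\cE_k(f_\beta)\le\|g_0\|^2/t$, so the right side of Eq.~(\ref{link2}) tends to zero for every $m$. Since $k\to0$, any weak limit $f$ of $f_\beta$ satisfies $f(T_z\omega)=f(\omega)$ whenever $z\sim0$. All ions on $\cC(E)$ are linked, so they all see the same value of $f$. This value is a translation invariant function of the configuration, hence a constant by ergodicity. Therefore $\|U^k_tg_0\|^2=(g_0,f_\beta)\to0$, and the same holds for $k=0$. By continuity of $\theta$ the conclusion extends to any $g_0$ of zero mean that vanishes off $\cC(a)$.

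An ion off $\cC(a)$ is, with probability close to one for small $\delta$, also off $\cC(a+\delta)$. It crosses a barrier above $a+\delta$ before time $t$ with probability at most $2D\Lambda te^{-\beta(a+\delta)}\to0$. Hence it stays in a finite cluster off $\cC(a)$, and $k\cdot X_t\to0$ in probability. By time reversal the same is true of an ion off $\cC(a)$ at time $t$. Now split $g$ into $\bar g\,1_{\cC(a)}$, a part $g_0$ of zero mean on $\cC(a)$, and a part off $\cC(a)$, and do the same for $g'$. Only the first parts contribute in the limit, which gives Eqs.~(\ref{fact}) and~(\ref{fact0}).

We apply this to the residence probability $P(t)$, the probability that an ion that is In at time $0$ is In at time $t$. Let $E_r=\inf\{E:F(E)>F(h)\}$ be the lowest barrier value above $h$, and $\tau_r=e^{\beta E_r}$.

\emph{Theorem 2. Let $t=e^{\beta a}$ with $a$ regular. Then}
\begin{equation}
\begin{aligned}
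1-P(t)&\doteq t/\tau_r &&(a<E_r),\\
P(t)&\to q/\theta(a)<1 &&(a>E_r).
\end{aligned}
\label{res}
\end{equation}

Call a hop slow if its barrier exceeds $h$. The number of slow hops of the tagged ion is dominated by a Poisson variable of mean $\zeta=2D\Lambda t/\tau_r$. Leaving the channels takes such a hop, so $1-P\le\zeta/q$. For the converse, fix $\delta>0$. Let $\chi(\omega)=1$ if the ion is on $\cC(\min(a,h))$ and its right-hand neighbor is a \emph{trap}, and $\chi=0$ otherwise. By a trap we mean an empty site enclosed by barriers above $h$, the one facing the ion being at most $E_r+\delta$. We have $\bar\chi>0$: the origin is joined to infinity without using this neighbor with positive probability, independently of the $2D$ enclosing barriers. The ion enters the trap at a rate at least $e^{-\beta(E_r+\delta)}/\Lambda$, and for $a<E_r$ it then stays there until time $t$ with probability at least $1-\zeta\to1$. Summing over the time of its last hop gives $1-P\ge c\,te^{-\beta(E_r+\delta)}$. For $a>E_r$ the limit is Eq.~(\ref{fact0}) with $g=g'=1_\In$. Traps with $\delta<a-E_r$ are sites of $\cC(a)$ outside $\cC(h)$, so $\theta(a)>q$. This proves the theorem.

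Since $E_r\ge h>E_c$, the activation energy for leaving the channels always exceeds the critical barrier. This is the order found in Ref.~\cite{Sunyer}.

For the displacements we need two bounds. The first holds whenever the bonds with $E_b<E$ have probability below $p_c$: for every integer $p\ge1$,
\begin{equation}
\langle|X_t|^{2p}\rangle\le C_p\,(1+te^{-\beta E})^p .
\label{upper}
\end{equation}
Indeed these bonds form finite clusters, whose diameters have all moments by (P2). Let $Y_t$ be the displacement of the center of the cluster containing the ion, so that $X_t-Y_t$ has bounded moments. The process $Y$ jumps at a rate at most $2D\Lambda e^{-\beta E}$. If $V$ is its local drift, $M_t=Y_t-\int_0^tV(\omega_u)du$ is a martingale. Time reversal changes the sign of $Y_t$ and preserves the integral, so $2Y_t=M_t-\hat M_t$, where $\hat M_t$ has the law of $M_t$~\cite{LZ}. The Burkholder--Rosenthal inequality~\cite{Burkholder} bounds $\langle|M_t|^{2p}\rangle$ by a constant times the $p$th moment of the predictable quadratic variation plus the mean sum of the $2p$th powers of the jumps. By stationarity and Jensen's inequality these are at most $C(te^{-\beta E})^p$ and $Cte^{-\beta E}$, and Eq.~(\ref{upper}) follows.

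The second bound holds whenever $F(E)>p_c$ and $te^{-\beta E}\to\infty$: for some $k$ with $|k|^2$ of order $e^{\beta E}/t$,
\begin{equation}
\langle1-\cos k\cdot X_t\rangle\ge c .
\label{lower}
\end{equation}
Put $f=U^k_{t/2}1$. Both $(1-e^{-s/2})^2$ and $se^{-s}$ are at most $1-e^{-s}$ for $s\ge0$, so the spectral theorem gives
\begin{equation}
\|1-f\|^2+t\,\cE_k(f)\le2\langle1-\cos k\cdot X_t\rangle .
\label{spec}
\end{equation}
Take a $2n\times n$ rectangle with $n$ even and $n^2\approx te^{-\beta E}$, and let $k$ point along it with $|k|=\pi/(2nL)$. Consider $\psi(y)=e^{ik\cdot y}f(T_y\omega)$ on the selected ions of a short crossing. Suppose first that $|1-f|\le1/4$ at one ion in the first quarter of the rectangle and at one in the last quarter. Their phases differ by an angle between $\pi/2$ and $\pi$, so their values of $\psi$ differ by more than $1/2$. The squared increments of $\psi$ along the crossing then sum to at least $1/(32n)$. Otherwise $|1-f|>1/4$ on at least $n/2$ ions. In either case
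\[
\sum|1-f|^2+n^2\sum|\psi(y)-\psi(z)|^2\ge n/32
\]
along the crossing. We add the $n/4$ short crossings, average over $\mu$, divide by the volume and use Eq.~(\ref{link2}). This gives $\|1-f\|^2+n^2e^{\beta E}\cE_k(f)\ge c$, and Eq.~(\ref{spec}) yields Eq.~(\ref{lower}).

We come finally to the conditional MSDs of Ref.~\cite{Sunyer}. Let $d^2_\In(t)$ be the mean of $|X_t|^2$ over the ions that are In at both times $0$ and $t$, and define $d^2_\Out(t)$ likewise. Put $t_*=(\tau_c\tau_r^2)^{1/3}$.

\emph{Theorem 3. Let $t=e^{\beta a}$ with $a\ne E_r$ regular. Then $d^2_\In\doteq t/\tau_c$ and}
\begin{equation}
\frac{d^2_\In(t)}{d^2_\Out(t)}\doteq
\begin{cases}
t/\tau_c, & \tau_c<t\le t_*,\\
(\tau_r/t)^2, & t_*\le t<\tau_r,\\
1, & t>\tau_r .
\end{cases}
\label{tent}
\end{equation}
\emph{To exponential accuracy the contrast thus peaks at $t_*$, with the value $(\tau_r/\tau_c)^{2/3}$.}

The two conditioning events have probabilities $qP$ and $1-2q+qP$. By Theorem~2 these stay away from zero, so they do not affect the exponents. Equation~(\ref{upper}) with $E\uparrow E_c$ bounds both MSDs above by $e^{o(\beta)}t/\tau_c$. Since $1-\cos s\le s^2/2$, Eqs.~(\ref{fact}) and~(\ref{lower}) with $E\downarrow E_c$ give
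\begin{equation}
\langle g(\omega_0)|X_t|^2g(\omega_t)\rangle\doteq t/\tau_c
\label{gg}
\end{equation}
for every indicator $g$ with $\bar g>0$. This is the exponent expected from critical path analysis. It settles $d^2_\In$, and also $d^2_\Out$ for $a>E_r$. For $a<E_r$ we have to show that
\begin{equation}
d^2_\Out\doteq1+t^3/(\tau_c\tau_r^2).
\label{out}
\end{equation}

An ion that is Out at both ends and makes at most one slow hop remains in the finite level-$h$ clusters of its first and last positions. By (P2) such ions contribute at most a constant. Two or more slow hops have probability at most $\zeta^2$. By H\"older's inequality they contribute at most $\langle|X_t|^{2p}\rangle^{1/p}\zeta^{2-2/p}$. Equation~(\ref{upper}) with large $p$ gives the upper bound in Eq.~(\ref{out}).

For the lower bound, consider first an ion alone on two sites that are joined by a barrier $E_b<\min(a,h)$ and enclosed by barriers above $h$. This has positive probability. With probability tending to one no ion crosses the enclosure before $t$. Meanwhile the ion hops back and forth at rates within a factor $\Lambda$ of $e^{-\beta E_b}\gg1/t$, so $d^2_\Out\ge c$. Consider next the paths whose first hop, at time $u$, leaves a trap to the left, and whose last hop, at time $v$, enters a trap to the right. These two steps cancel in $X_t$. By reversibility the portion before $u$ has the same weight as an entry into a trap followed by a stay of duration $u$. The Markov property therefore gives
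\begin{multline}
d^2_\Out\ge c\,e^{-2\beta(E_r+\delta)}\\
\times\int_0^t\!dv\!\int_0^v\!du\,\langle\chi(\omega_0)|X_{v-u}|^2\chi(\omega_{v-u})\rangle .
\end{multline}
Equation~(\ref{gg}) holds for every sequence of times with exponent $a$, and hence uniformly for $t/2\le v-u\le t$. Letting $\delta\to0$ completes the proof. The cubic term in Eq.~(\ref{out}) is that of Ref.~\cite{Doerries}, obtained here from the many-ion dynamics with no assumption on switching.

For $t>\tau_r$ the contrast is of order one, and we can determine it exactly. Let $S_\In(k,t)$ and $S_\Out(k,t)$ be the self-intermediate scattering functions of the two groups, i.e., the corresponding conditional means of $\cos k\cdot X_t$.

\emph{Theorem 4. Let $t=e^{\beta a}$ with $a>E_r$ regular, let $P$ be the limit of $P(t)$, and put}
\begin{equation}
\cR=1+\frac{P-q}{q\,(1-P)^2}.
\label{law}
\end{equation}
\emph{For any choice of $k\to0$,}
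\begin{equation}
1-S_\In(k,t)=\cR\,[1-S_\Out(k,t)]+o(1).
\label{scatt}
\end{equation}
\emph{If moreover $F$ jumps across the threshold, $F(E_c^-)<p_c<F(E_c)$, then}
\begin{equation}
d^2_\In(t)/d^2_\Out(t)\to\cR .
\label{ratio}
\end{equation}

The averages of $1_\In$ and $1_\Out$ over $\cC(a)$ are $P$ and $1-P$. With $A=\langle1-\cos k\cdot X_t\rangle$, Eq.~(\ref{fact}) gives, up to $o(1)$,
\[
1-S_\In=\frac{P^2A}{qP},\qquad 1-S_\Out=\frac{(1-P)^2A}{1-2q+qP}.
\]
The ratio of the two coefficients of $A$ is $\cR$, which proves Eq.~(\ref{scatt}). By Eq.~(\ref{lower}) there are wave vectors for which neither side is small. Under the additional hypothesis, Eqs.~(\ref{upper}) and~(\ref{lower}) both hold with $E=E_c$. Then $Z=X_t/\sqrt{t/\tau_c}$ has a bounded fourth moment and a second moment bounded away from zero. We apply Eq.~(\ref{fact}) with $k$ along the $i$th axis and $|k|=\kappa\sqrt{\tau_c/t}$, and use $|1-\cos s-s^2/2|\le s^4/24$. Letting first $\beta\to\infty$ and then $\kappa\to0$ gives $\langle g(\omega_0)Z_i^2g(\omega_t)\rangle=\bar g^2\langle Z_i^2\rangle+o(1)$. Summing over $i$ proves Eq.~(\ref{ratio}).

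Theorem~4 holds unchanged if the channels are defined directly by counting visitors. By Theorem~1 the indicator $1_\In$ then changes by $o(1)$ in norm, and the fourth moment of $Z$ controls the effect on the MSDs. The exponentially small probabilities in Theorems~2 and~3 are established for $\cC(h)$ only.

Equation~(\ref{scatt}) says that on large scales a fraction $1/\cR$ of the Out ions moves exactly like the In ions, while the rest have not left their clusters. The contrast persists as long as $P>q$ and disappears when the residence probability has relaxed. Together with Eq.~(\ref{tent}) this accounts for the rise, the maximum and the eventual merging observed in NS4. If we insert the two activation energies of Ref.~\cite{Sunyer} for $E_r$ and $E_c$, the peak value $\exp[2(E_r-E_c)/3k_BT]$ is $2.0$ at 1700~K, close to the reported factor of two. The closeness may be fortuitous, since $E_r-E_c$ is only about $k_BT$ there and prefactors are neglected.

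In summary, we have turned the observation that ions move farther inside the channels into quantitative laws, proved for an interacting lattice gas in any dimension $D\ge2$. The channels selected by counting ions are a percolation cluster of low barriers. The In/Out contrast peaks at $(\tau_c\tau_r^2)^{1/3}$, and the activation energy of its peak value is two thirds of the difference between those of residence and diffusion. At later times the contrast follows from $P$ and $q$ alone. These laws do not depend on the filling or on bounded site energies and interactions.

The theorems concern a hopping model and not the force field of NS4. They do not cover long-range Coulomb forces, site energies comparable with the barriers, or a moving matrix. Equation~(\ref{law}) applies where $P(t)$ varies slowly with $\ln t$, and not during a single exponential decay. Its MSD form, Eq.~(\ref{ratio}), is proved when $F$ jumps across $p_c$, as it does for generic distributions with finitely many values. For continuous distributions we have proved Eqs.~(\ref{tent}) and~(\ref{scatt}), while Eq.~(\ref{ratio}) remains open. All the quantities involved can be measured in molecular dynamics, and runs at lower temperature would test the growth of the peak and its position.

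\begin{thebibliography}{99}
\bibitem{Greaves} G. N. Greaves, J. Non-Cryst. Solids \textbf{71}, 203 (1985).
\bibitem{Jund} P. Jund, W. Kob, and R. Jullien, Phys. Rev. B \textbf{64}, 134303 (2001).
\bibitem{Meyer} J. Horbach, W. Kob, and K. Binder, Phys. Rev. Lett. \textbf{88}, 125502 (2002); A. Meyer, J. Horbach, W. Kob, F. Kargl, and H. Schober, \emph{ibid.} \textbf{93}, 027801 (2004).
\bibitem{Sunyer} E. Sunyer, P. Jund, and R. Jullien, arXiv:cond-mat/0202052.
\bibitem{Lammert} H. Lammert and A. Heuer, arXiv:cond-mat/0401365.
\bibitem{Iguain} J. L. Iguain, F. O. Sanchez-Varretti, and M. A. Frechero, arXiv:2512.25031.
\bibitem{AHL} V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B \textbf{4}, 2612 (1971); J. C. Dyre and T. B. Schr{\o}der, Rev. Mod. Phys. \textbf{72}, 873 (2000).
\bibitem{Lohmann} S. Lohmann, Q. E. Fischer, J. Leiber, and P. Maass, arXiv:2601.07731; J. Leiber, Q. E. Fischer, S. Lohmann, and P. Maass, arXiv:2604.27873.
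\bibitem{Doerries} T. J. Doerries, A. V. Chechkin, and R. Metzler, arXiv:2203.13328.
\bibitem{Dhar} A. Chatterjee, K. Ramola, and D. Dhar, arXiv:2609.32314.
\bibitem{Grimmett} G. Grimmett, \emph{Percolation}, 2nd ed. (Springer, Berlin, 1999), Chaps.~5 and~8.
\bibitem{Antal} P. Antal and A. Pisztora, Ann. Probab. \textbf{24}, 1036 (1996); O. Garet and R. Marchand, ALEA \textbf{7}, 171 (2010).
\bibitem{KV} T. M. Liggett, \emph{Interacting Particle Systems} (Springer, New York, 1985); C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. \textbf{104}, 1 (1986); A. De Masi, P. A. Ferrari, S. Goldstein, and W. D. Wick, J. Stat. Phys. \textbf{55}, 787 (1989).
\bibitem{Spohn} H. Spohn, J. Stat. Phys. \textbf{59}, 1227 (1990); O. Blondel and C. Toninelli, arXiv:1701.07663.
\bibitem{KMS} D. Kornhauser, G. Miller, and P. Spirakis, in \emph{Proc. 25th Symposium on Foundations of Computer Science} (IEEE, 1984), p.~241.
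\bibitem{Chayes} J. T. Chayes and L. Chayes, Commun. Math. Phys. \textbf{105}, 133 (1986).
\bibitem{LZ} T. J. Lyons and W. Zheng, Ast\'erisque \textbf{157--158}, 249 (1988).
\bibitem{Burkholder} D. L. Burkholder, Ann. Probab. \textbf{1}, 19 (1973).
\end{thebibliography}

\end{document}
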